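\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\la}{\rightarrow}
\newcommand{\sheaf}{\mathcal{O}}
\newcommand{\DB}{\underline{\Omega}^1}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sing}{Sing}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Smoothings of Fano fourfolds with curves of singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Namikawa's smoothing theorem for Fano threefolds to fourfolds with free anticanonical system. In this dimension terminal singularities need not be isolated. We show that such a fourfold with terminal hypersurface singularities has a smoothing whose total space has at most isolated singularities if and only if $T^1$ has nonnegative degree on every line in its singular locus. In particular it is smoothable if there is no such line. We also obtain a smoothing criterion for Fano $n$-folds of index at least $n-3$.
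\end{abstract}

\maketitle

\section{Introduction}

Our aim is to decide when a Fano fourfold with terminal hypersurface singularities can be deformed to a smooth one. Terminal Fano varieties are among the end products of the minimal model program. When such a variety is smoothable, its numerical invariants are controlled by those of Fano manifolds, about which much more is known.

In dimension three, Gorenstein terminal singularities are isolated hypersurface singularities. Following work of R. Friedman on nodes~\cite{Fr86}, Y. Namikawa proved that every Fano threefold with such singularities is smoothable~\cite{Nam97}. R. Friedman and R. Laza began the study of the problem in higher dimensions~\cite{FL}. A. Tenie then showed that a Fano variety with isolated Du Bois complete intersection singularities deforms to one with $1$-rational singularities~\cite{Ten}, and Y. Imagi obtained an analogue for isolated singularities which are not complete intersections~\cite{Im}.

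These results leave two difficulties in dimension four. The first is that terminal singularities may occur along curves. There are general smoothing criteria for non-isolated singularities, due to N. Tziolas~\cite{Tzi}, but they assume that the sheaf $T^1(X)$ is generated by global sections and that $H^1(T^1(X))=H^2(T_X)=0$. Curves of singularities can be a real obstruction, as A. Petracci showed for canonical Fano threefolds~\cite{Pet}. The second difficulty is that the mildest isolated singularities, nodes among them, are $1$-rational in dimension four. The methods of~\cite{FL},~\cite{Ten} give no first order smoothings of such points; see the list of open problems in the introduction of~\cite{FL}.

We overcome both difficulties when $|-K_X|$ is base point free. The answer then depends only on the lines in the singular locus. We do not know whether the freeness assumption can be removed.

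The contents of the sections are the following.

In section 3 we translate the statement that global deformations generate $T^1$ at a point $p$ into the injectivity of a map defined on a socle in local cohomology. In this form the statement can be passed to hyperplane sections through $p$.

In section 4 we study this socle for isolated threefold singularities. In section 5 we combine the result with a Lefschetz theorem on the blow up of $p$. This treats the isolated singular points of a fourfold and its curves of nodes, other than lines.

In section 6 we treat the remaining singular curves. We filter the relevant quotient of $T^1$ by Hodge bundles of vanishing cycles. Their semipositivity gives the required deformations and also shows that there are no obstructions.

In section 7 we prove the smoothing criteria. Let $X$ be a Fano fourfold with terminal hypersurface singularities and with $|-K_X|$ free. We show the following.
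\begin{enumerate}
\item $X$ has a smoothing whose total space has at most isolated singularities if and only if $\deg (T^1(X)\otimes\sheaf_{\ell})\geq 0$ for every line $\ell\subset \Sing X$ (Theorem~\ref{main}). The theorem also allows canonical hypersurface singularities along curves and isolated canonical complete intersection singularities.
\item Suppose that $X$ has a transversal node at the general point of every line in $\Sing X$. Then $X$ fails to be smoothable exactly when, for one of these lines, it has a transversal node at every point (Corollary~\ref{nodal}).
\item In any dimension $n\geq 4$ there is a similar sufficient condition for Fano varieties of index at least $n-3$ which are $1$-Du Bois outside a finite set. Linear spaces of dimension $n-3$ take the place of lines (Theorem~\ref{higher}).
\end{enumerate}
If $T^1(X)$ has negative degree on a line of singularities worse than nodes, we do not decide whether $X$ has a smoothing whose total space is singular along that line.

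In section 8 we show by examples that both alternatives in (2) occur.

\section{Preliminaries}\label{prelim}

\begin{enumerate}
\item We work over $\CC$, and lci stands for local complete intersection. A Fano variety is a projective variety $X$ with Gorenstein canonical singularities and $-K_X$ ample. Then $H^i(X,A)=0$ for $i>0$ and every nef line bundle $A$. A smoothing of $X$ is a flat projective family over a disc with central fiber $X$ and with all other fibers smooth.

\item Let $V$ be an lci variety. Its first order deformations form the space $\Ext^1(\Omega_V,\sheaf_V)$, and $T^1(V)=\mathcal{E}xt^1(\Omega_V,\sheaf_V)$. A fourfold has type $A_\infty$ at a point if it is analytically isomorphic there to $(x_1^2+\cdots+x_4^2=0)\subset\CC^5$. If $H$ is an ample and free line bundle, a line is an irreducible curve $\ell$ with $H\cdot\ell=1$. It is isomorphic to $\PP^1$. On a Fano fourfold we take $H=-K_X$ unless another $H$ is specified.

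\item $\DB_V$ is the first graded piece of the Du Bois complex~\cite{DB},~\cite[Section 7.3]{PS}. There is a functorial map $\Omega_V\la\DB_V$ which is an isomorphism on the smooth locus. We denote its cone by $\mathcal{C}_V$ and the support of $\mathcal{C}_V$ by $Z(V)$. We write $H^q$ for hypercohomology too. If $V$ is projective, then
\[
H^q(V,\DB_V)=\Gr^1_FH^{q+1}(V,\CC).
\]
Suppose that $p$ is the only singular point of $V$. Let $\pi$ be a log resolution which is an isomorphism away from $p$, with reduced exceptional divisor $E$. Then $\DB_V=R\pi_\ast\Omega^1(\log E)(-E)$.

\item Let $V$ be an lci variety of dimension $d$. Then $\QQ_V[d]$ is perverse. We use three consequences of this.
\begin{enumerate}
\item If $V$ is projective and $Y$ is an ample effective divisor, then $H^i(V,\QQ)\la H^i(Y,\QQ)$ is bijective for $i\leq d-2$ and injective for $i=d-1$.
\item $H^i_p(\DB_V)=0$ for $i\leq d-2$ and every closed point $p$~\cite[Section 12]{MP22}. The same holds for $\Omega_V$, which has projective dimension at most one.
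\item If $V$ is projective and $A$ is ample, then $H^q(V,\DB_V\otimes A^{-1})=0$ for $q\leq d-2$~\cite[Theorem 5.1]{PoSh}.
\end{enumerate}

\item For an isolated rational hypersurface singularity of dimension three which is neither smooth nor a node, $\mathcal{H}^1(\DB)\neq 0$~\cite[Theorem 2.2]{NS}.

\item An lci variety $V$ is $1$-Du Bois if it is Du Bois and $Z(V)$ is empty. In this case $\Sing V$ has codimension at least three~\cite{MP22}, and a general member of a free linear system on $V$ is again $1$-Du Bois~\cite{SVV}.

\item A line bundle on a projective variety which is ample on its base locus is semiample~\cite{Fuj}.
\end{enumerate}

We refer to these facts as (2.1), \ldots, (2.7).

\section{The dual problem.}

Throughout this section $V$ is a normal projective lci variety of dimension $d\geq 3$. For Fano varieties, the second part of the next lemma is the unobstructedness argument of~\cite[Theorem 4.5]{FL} and~\cite{Ten}.

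\begin{lemma}\label{cone}
If $p$ does not lie on a positive dimensional component of $Z(V)$, then $\mathcal{H}^i(\mathcal{C}_V)_p=0$ for $i\leq d-3$. If $Z(V)$ is finite and $A$ is ample, then $H^{d-2}(V,\Omega_V\otimes A^{-1})=0$.
\end{lemma}
\begin{proof}
By the assumption on $p$ we have $\mathcal{H}^i(\mathcal{C}_V)_p=H^i_p(\mathcal{C}_V)$. This group lies between $H^i_p(\DB_V)$ and $H^{i+1}_p(\Omega_V)$, which vanish for $i\leq d-3$ by (2.4.b). If $Z(V)$ is finite, it follows that $H^{d-3}(V,\mathcal{C}_V\otimes A^{-1})=0$. Now use (2.4.c).
\end{proof}

\begin{definition}
Let $p\in V$ be a closed point with maximal ideal $m_p$. We denote by $S_p(V)$ the subspace of $H^{d-1}_p(\Omega_V)$ annihilated by $m_p$. Let $A$ be a line bundle, trivialized near $p$. We say that $(V,A)$ satisfies $(G_p)$ if the map
\[
S_p(V)\la H^{d-1}(V,\Omega_V\otimes A^{-1})
\]
is injective.
\end{definition}

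\begin{lemma}\label{dual}
The pair $(V,\omega_V^{-1})$ satisfies $(G_p)$ if and only if the image of $\Ext^1(\Omega_V,\sheaf_V)$ generates $T^1(V)$ at $p$.
\end{lemma}
\begin{proof}
By local duality, $H^{d-1}_p(\Omega_V\otimes\omega_V)$ is the Matlis dual of $T^1(V)_p$. Hence its socle is dual to $T^1(V)\otimes k(p)$. By Serre duality, the map in the definition is the transpose of $\Ext^1(\Omega_V,\sheaf_V)\la T^1(V)\otimes k(p)$.
\end{proof}

\begin{lemma}\label{restrict}
Suppose that $d\geq 4$, and let $Y\subset V$ be a normal irreducible Cartier divisor through $p$. There is an injection $\iota\colon S_p(V)\la S_p(Y)$ with the following property. If $\sigma\in S_p(V)$ maps to zero in $H^{d-1}(V,\Omega_V\otimes A^{-1}(-Y))$, then the image of $\iota(\sigma)$ in $H^{d-2}(Y,\Omega_Y\otimes A^{-1})$ is the restriction of a class in $H^{d-2}(V,\Omega_V\otimes A^{-1})$.
\end{lemma}
\begin{proof}
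Since $V$ is normal and lci, $\Omega_V$ is torsion free. We have exact sequences
\begin{gather*}
0\la\Omega_V(-Y)\la\Omega_V\la\Omega_V|_Y\la 0,\\
0\la\sheaf_Y(-Y)\la\Omega_V|_Y\la\Omega_Y\la 0.
\end{gather*}
Let $y$ be an equation of $Y$ at $p$. As $H^{d-2}_p(\Omega_V)=0$, the first sequence identifies $H^{d-2}_p(\Omega_V|_Y)$ with the kernel of $y$ on $H^{d-1}_p(\Omega_V)$. This kernel contains $S_p(V)$. As $H^{d-2}_p(\sheaf_Y)=0$, the second sequence embeds $H^{d-2}_p(\Omega_V|_Y)$ in $H^{d-2}_p(\Omega_Y)$. This defines $\iota$. The stated property follows from the global cohomology of the first sequence tensored with $A^{-1}$.
\end{proof}

\begin{corollary}\label{induction}
In the situation of Lemma~\ref{restrict}, suppose that $Z(V)$ is finite and that $H=\sheaf_V(Y)$ is ample. If $k\geq 1$ and $(Y,H^{k}|_Y)$ satisfies $(G_p)$, then so does $(V,H^{k+1})$.
\end{corollary}
\begin{proof}
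Take $A=H^k$ in Lemma~\ref{restrict}. By Lemma~\ref{cone}, $H^{d-2}(V,\Omega_V\otimes A^{-1})=0$.
\end{proof}

\section{Isolated threefold singularities.}

\begin{proposition}\label{local}
Let $p$ be an isolated singular point of an lci threefold $Y$. If $p$ is not a node, then $S_p(Y)\la H^2_p(\DB_Y)$ is the zero map.
\end{proposition}
\begin{proof}
We replace $Y$ by a small affine neighborhood of $p$.

\textbf{Case 1.} Suppose that $p$ is a compound Du Val point. Then it is a rational hypersurface singularity. Hence $H^2_p(\Omega_Y)$ has finite length and its socle $S_p(Y)$ has dimension one. Consider the exact sequence
\[
H^1_p(\DB_Y)\la \mathcal{H}^1(\mathcal{C}_Y)_p\la H^2_p(\Omega_Y)\la H^2_p(\DB_Y).
\]
The first term is zero by (2.4.b). The second is $\mathcal{H}^1(\DB_Y)_p$, which is nonzero by (2.5). So the kernel of the last map is a nonzero submodule, and therefore it contains the socle.

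\textbf{Case 2.} Suppose that $p$ is not a compound Du Val point. Let $\pi\colon\widehat{Y}\la Y$ and $E$ be as in (2.3), chosen so that $m_p\sheaf_{\widehat{Y}}=\sheaf_{\widehat{Y}}(-F)$ for a divisor $F$.

We claim that $\pi_\ast\omega_{\widehat{Y}}(-F)\subset m_p\omega_Y$. Otherwise a generator $\eta$ of $\omega_Y$ is a section of $\omega_{\widehat{Y}}(-F)$. Let $z$ be a general linear combination of generators of $m_p$. Its divisor on $Y$ is a normal Gorenstein surface $D$. Its divisor on $\widehat{Y}$ is $F+\widehat{D}$, where $\widehat{D}\la D$ is a resolution. The residue of $\eta/z$ generates $\omega_D$ and is regular on $\widehat{D}$. Hence $D$ has a Du Val singularity at $p$, against our assumption.

The map $H^3_p(\sheaf_Y)\la H^3_E(\sheaf_{\widehat{Y}}(F))$ is Matlis dual to the inclusion of $\pi_\ast\omega_{\widehat{Y}}(-F)$ in $\omega_Y$. By the claim, it annihilates the socle of $H^3_p(\sheaf_Y)$.

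Let $x_1,\ldots,x_N$ be minimal generators of $m_p$. The forms $dx_i$ give a minimal resolution
\[
0\la\sheaf_Y^{N-3}\la\sheaf_Y^N\la\Omega_Y\la 0.
\]
Its matrix has entries in $m_p$. So the same matrix defines an exact sequence
\[
0\la\sheaf_{\widehat{Y}}(F)^{N-3}\la\sheaf_{\widehat{Y}}^N\la\mathcal{M}\la 0,
\]
which receives a map from the pullback of the first one. Each $x_i$ vanishes on $E$, so $dx_i$ is a section of $\Omega^1_{\widehat{Y}}(\log E)(-E)$. This sheaf is torsion free, and therefore the pullback of forms factors as
\[
\pi^\ast\Omega_Y\la\mathcal{M}\la\Omega^1_{\widehat{Y}}(\log E)(-E).
\]
By Grauert--Riemenschneider vanishing and duality, $H^2_E(\sheaf_{\widehat{Y}})=0$. Hence $H^2_E(\mathcal{M})$ embeds in $H^3_E(\sheaf_{\widehat{Y}}(F))^{N-3}$. The boundary of an element of $S_p(Y)$ lies in the socle of $H^3_p(\sheaf_Y)^{N-3}$. Therefore $S_p(Y)$ maps to zero in $H^2_E(\mathcal{M})$, and so also in $H^2_E(\Omega^1_{\widehat{Y}}(\log E)(-E))=H^2_p(\DB_Y)$.
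\end{proof}

\section{Hyperplane sections through a singular point.}

In this section $W$ is a projective lci fourfold with $\dim\Sing W\leq 1$, and $H$ is an ample and free line bundle with $H^4\geq 3$. We fix a singular point $p$ and assume that
\begin{equation}\label{noline}
\text{if $W$ has type $A_\infty$ at $p$, then the singular curve through $p$ is not a line.}
\end{equation}
The members of $|H|$ through $p$ have finitely many common points. Let $Y$ be a general one. By Bertini's theorem it has isolated singularities, and it is singular at $p$.

We first examine the case not covered by Proposition~\ref{local}. Suppose that $Y$ has a node at $p$. Since $W$ is singular at $p$, an equation $y$ of $Y$ does not lie in $m_p^2$. By the Morse lemma, $W$ is given by
\[
x_1^2+\cdots+x_4^2=h(y),\qquad h\in y^2\CC\{y\}.
\]
So either $p$ is an isolated singular point, or $W$ has type $A_\infty$ at $p$. Let $\pi\colon\widetilde{W}\la W$ be the blow up of $p$. Then $\widetilde{W}$ is lci, and the exceptional divisor $E$ is a quadric of rank at least four in $\PP^4$. The divisor $\widetilde{Y}=\pi^\ast Y-E$ is the blow up of $Y$ at $p$, and $Q=\widetilde{Y}\cap E$ is a smooth quadric surface.

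The next lemma is a singular version of the Lefschetz theorem for semismall maps~\cite{dCM}.

\begin{lemma}\label{lefschetz}
Suppose that $Y$ has a node at $p$. Then $H^3(W,\QQ)\la H^3(\widetilde{Y},\QQ)$ is injective, and the image of $H^2(\widetilde{Y},\QQ)$ in $H^2(Q,\QQ)$ is spanned by the hyperplane class.
\end{lemma}
\begin{proof}
Let $M=\pi^\ast H-E$. The base locus of $|M|$ lies in the union of $E$ and a finite set, and $M$ is ample on $E$. By (2.7), a multiple of $M$ defines a morphism $g\colon\widetilde{W}\la\overline{W}$ with $g_\ast\sheaf_{\widetilde{W}}=\sheaf_{\overline{W}}$. It is birational because $M^4=H^4-2>0$.

Let $B$ be a positive dimensional subvariety contracted by $g$. It meets $E$ because $H$ is ample, and $B\cap E$ is finite because $M$ is ample on $E$. Hence $B$ is a curve. So the fibers of $g$ have dimension at most one, and those of dimension one lie over a set of dimension at most two. Suppose that $B\subset\Sing\widetilde{W}$. Then $\pi(B)$ is a curve in $\Sing W$ through $p$. So $W$ has type $A_\infty$ at $p$, the curve $\pi(B)$ is smooth at $p$, and $0=M\cdot B=H\cdot\pi(B)-1$. This contradicts~(\ref{noline}). Therefore $g$ is finite on $\Sing\widetilde{W}$.

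Let $K$ be the Verdier dual of $\QQ_{\widetilde{W}}[4]$. It is perverse, and on the smooth locus it is concentrated in degree $-4$. We claim that
\[
\dim\mathrm{Supp}\,R^ig_\ast\mathcal{H}^j(K)\leq -(i+j)
\]
for all $i,j$. For $j=-4$ this follows from the description of the fibers of $g$. For $j>-4$ the sheaf $\mathcal{H}^j(K)$ is supported on $\Sing\widetilde{W}$. So only $i=0$ occurs, and the inequality holds since $K$ is perverse. Hence $Rg_\ast K$ lies in perverse degrees $\leq 0$.

Since $\widetilde{Y}\in|M|$, the open set $U=\widetilde{W}-\widetilde{Y}$ is the preimage of an affine open subset of $\overline{W}$. Artin's vanishing theorem gives $H^1(U,K)=0$, that is, $H^3_c(U,\QQ)=0$. Therefore restriction from $\widetilde{W}$ to $\widetilde{Y}$ is surjective on $H^2$ and injective on $H^3$.

Now $H^2(E,\QQ)$ is spanned by the hyperplane class, which gives the second assertion. It also shows that the first map in the exact sequence
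\[
H^2(\widetilde{W},\QQ)\la H^2(E,\QQ)\la H^3(W,\QQ)\la H^3(\widetilde{W},\QQ)
\]
is surjective. This gives the first assertion.
\end{proof}

\begin{proposition}\label{sections}
Suppose in addition that $H^2(W,\CC)$ is spanned by Chern classes of line bundles and that $p$ does not lie on a curve contained in $Z(W)$. Then $(W,H)$ satisfies $(G_p)$.
\end{proposition}
\begin{proof}
Let $\sigma\in S_p(W)$ map to zero in $H^3(W,\Omega_W(-Y))$, and put $\tau=\iota(\sigma)\in S_p(Y)$. We must show that $\tau=0$. By Lemma~\ref{restrict}, the image of $\tau$ in $H^2(Y,\Omega_Y)$ equals $\theta|_Y$ for some $\theta\in H^2(W,\Omega_W)$. Let
\[
\bar{\tau}\in H^2_p(\DB_Y),\qquad \bar{\theta}\in H^2(W,\DB_W)=\Gr^1_FH^3(W,\CC)
\]
be the images of $\tau$ and $\theta$. We use repeatedly that $\Gr^1_F$ is exact on mixed Hodge structures.

\textbf{Step 1.} We show that $\bar{\tau}=0$. By Proposition~\ref{local} we may assume that $Y$ has a node at $p$. The blow up triangle
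\[
\DB_Y\la R\pi_\ast\DB_{\widetilde{Y}}\la R\pi_\ast\Omega^1_Q\stackrel{+1}{\la}
\]
gives the exact sequence
\[
H^1_Q(\Omega^1_{\widetilde{Y}})\la H^1(Q,\Omega^1_Q)\stackrel{\partial}{\la}H^2_p(\DB_Y)\la H^2_Q(\Omega^1_{\widetilde{Y}}).
\]
The last term is dual to $(R^1\pi_\ast\Omega^2_{\widetilde{Y}})_p$. The conormal bundle of $Q\cong\PP^1\times\PP^1$ is $\sheaf(1,1)$, and $\Omega^2_{\widetilde{Y}}|_Q$ is an extension of $\sheaf(-2,-2)$ by $\sheaf(-1,1)\oplus\sheaf(1,-1)$. The twists of these three bundles by $\sheaf(j,j)$ have no $H^1$ for $j\geq 0$. By the formal functions theorem the last term vanishes. So $\bar{\tau}=\partial\beta$ for some $\beta\in H^1(Q,\Omega^1_Q)$.

The global boundary of $\beta$ is $\bar{\theta}|_Y$. Hence $\bar{\theta}$ pulls back to zero on $\widetilde{Y}$, and $\bar{\theta}=0$ by Lemma~\ref{lefschetz}. Therefore $\beta$ comes from $H^1(\widetilde{Y},\DB_{\widetilde{Y}})=\Gr^1_FH^2(\widetilde{Y},\CC)$. By the same lemma, $\beta$ is a multiple of the hyperplane class. Up to sign, this class is the image of the fundamental class of $Q$ in $H^1_Q(\Omega^1_{\widetilde{Y}})$. So $\bar{\tau}=\partial\beta=0$.

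\textbf{Step 2.} By Step 1, $\tau$ is the boundary of an element $\lambda\in\mathcal{H}^1(\mathcal{C}_Y)_p$. Moreover $\bar{\theta}|_Y=0$, and so $\bar{\theta}=0$ by (2.4.a). Hence $\theta$ is the boundary of some $b\in H^1(W,\mathcal{C}_W)$. Complete the restriction maps on $\Omega$ and $\DB$ to a morphism of triangles, and let $b_Y$ be the image of $b$ in
\[
H^1(Y,\mathcal{C}_Y)=\bigoplus_{q\in\Sing Y}\mathcal{H}^1(\mathcal{C}_Y)_q.
\]
Then $\lambda$ and $b_Y$ have the same boundary $\theta|_Y$ in $H^2(Y,\Omega_Y)$.

This boundary map is injective, by an argument which goes back to~\cite{Nam94}. Indeed, by (2.4.a), $H^2(Y,\CC)$ is spanned by Chern classes. These lift to $H^1(Y,\Omega_Y)$ by $d\log$, and so $H^1(Y,\Omega_Y)\la H^1(Y,\DB_Y)$ is surjective.

Hence $\lambda=b_Y$. The component of $b_Y$ at $p$ is the image of the germ of $b$ in $\mathcal{H}^1(\mathcal{C}_W)_p$, and this group is zero by Lemma~\ref{cone}. So $\lambda=0$ and $\tau=0$.
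\end{proof}

\section{Positivity along the singular curves.}

In this section $X$ satisfies the following condition.
\begin{itemize}
\item[$(\ast)$] $X$ is an lci Fano fourfold, $|-K_X|$ is free and $\dim\Sing X\leq 1$. Moreover, $X$ has hypersurface singularities at all points of the union $C$ of the curves in $\Sing X$.
\end{itemize}
Terminal varieties are smooth in codimension two. So $(\ast)$ holds for every Fano fourfold with terminal hypersurface singularities and free anticanonical system.

For an irreducible curve $\Gamma\subset C$, the sheaf $L_\Gamma=T^1(X)\otimes\sheaf_\Gamma$ is a line bundle. We write $\nu\colon\widetilde{\Gamma}\la\Gamma$ for the normalization.

\begin{lemma}\label{ambient}
An analytic neighborhood of $C$ in $X$ is a hypersurface in a complex manifold $P$ of dimension five.
\end{lemma}
\begin{proof}
Embed $X$ in $\PP^N$. Take $N-5$ general hypersurfaces of large degree containing $X$. There is a finite set $R\subset C$ such that their intersection $P_0$ is a smooth fivefold along $C-R$. There it has the same Zariski tangent spaces as $X$. For $q\in R$ choose a general linear projection to $\CC^5$ which embeds the germ $(X,q)$. Its restriction to $P_0$ is a local isomorphism at the points of $C-\{q\}$ near $q$, and it is injective on these points. So it is biholomorphic near a small ring around $q$ in $C$. Use it to glue $P_0$ to a neighborhood of the image of $q$ in $\CC^5$. There are no triple overlaps, and after shrinking around $C$ we obtain $P$.
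\end{proof}

We still write $X$ for the hypersurface in $P$, and we put $L=\sheaf_P(X)$. Then $L|_\Gamma=L_\Gamma$. Let $\mathcal{K}$ be the cone of
\[
R\mathcal{H}om(\DB_X,\sheaf_X)\la R\mathcal{H}om(\Omega_X,\sheaf_X).
\]
Thus $\mathcal{K}=R\mathcal{H}om(\mathcal{C}_X,\sheaf_X)[1]$, and its support is $Z(X)$.

\begin{proposition}\label{filtration}
Near $C$ we have $\mathcal{K}\cong\mathcal{Q}[-1]$, where $\mathcal{Q}$ is a quotient of $T^1(X)$ supported in $C$. There is a finite filtration $\mathcal{Q}=\mathcal{Q}_0\supset\mathcal{Q}_1\supset\cdots\supset 0$ such that each $\mathcal{G}_i=\mathcal{Q}_i/\mathcal{Q}_{i+1}$ is of one of the following kinds.
\begin{enumerate}
\item $\mathcal{G}_i$ has finite length.
\item $\mathcal{G}_i\cong\nu_\ast(\omega_{\widetilde{\Gamma}}\otimes\mathcal{N})\otimes\omega_X^{-1}$, where $\Gamma\subset C$ is an irreducible curve and $\mathcal{N}$ is a vector bundle on $\widetilde{\Gamma}$. Moreover, there is a rational number $0<c<1$ such that all quotient bundles of $\mathcal{N}$ have slope at least $(1-c)\deg L_\Gamma$.
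\end{enumerate}
\end{proposition}
\begin{proof}
\textbf{Step 1.} We identify $\mathcal{K}$. Locally the pair $(P,X)$ is algebraic. Since $X$ has rational singularities, its Hodge ideal $I_0(X)$ is trivial. The dual of $\DB_X$ is a graded piece of the de Rham complex of $\sheaf_P(\ast X)/\sheaf_P$ with its Hodge filtration~\cite{MOPW},~\cite[Section 13]{MP22}. Explicitly, in degrees $0$ and $1$,
\begin{align*}
R\mathcal{H}om(\DB_X,\sheaf_X)&\cong[\,T_P|_X\la I_1(X)\cdot L|_X\,],\\
R\mathcal{H}om(\Omega_X,\sheaf_X)&\cong[\,T_P|_X\la L|_X\,].
\end{align*}
The natural map between them is the inclusion. This can be checked on the smooth locus, because a map $\Omega_X\la\DB_X$ factors through the torsion free sheaf $\mathcal{H}^0(\DB_X)$. So $\mathcal{K}\cong\mathcal{Q}[-1]$ with $\mathcal{Q}=L\otimes\sheaf_X/I_1(X)\sheaf_X$.

\textbf{Step 2.} We filter $\mathcal{Q}$. Let $f$ be a local equation of $X$. Let $\mathcal{B}_f=\bigoplus_j\sheaf_P\partial_t^j\delta$ be the direct image of $\sheaf_P$ under the graph of $f$. Let $F$ be its filtration by the order in $\partial_t$, and let $V$ be the Kashiwara--Malgrange filtration, with $\partial_tt-c$ nilpotent on $\Gr^c_V$. Since the singularities are rational, $\delta\in V^1$ and $\partial_t\delta\in V^{>0}$~\cite{Sai93},~\cite{MP20}. For $0<c\leq 1$ put
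\[
J_c=\{a\in\sheaf_P \mid a\,\partial_t\delta\in V^c\}.
\]
Then $J_c=\sheaf_P$ for small $c$, and $f\in J_1$ because $f\partial_t\delta=\partial_tt\delta$. By~\cite[Theorem A]{MP20}, $J_c=I_1(cX)+(f)$. So $J_c$ does not depend on $f$, and $\mathcal{Q}=L\otimes\sheaf_P/J_1$. For $0<c<1$ we have
\[
F_0\Gr^c_V\mathcal{B}_f=0,\qquad F_1\Gr^c_V\mathcal{B}_f=J_c/J_{>c}.
\]

To make the modules $\Gr_V^c$ global we pass to a $\CC^\ast$-bundle. This is the device behind the twisted Hodge modules of~\cite{SY}. Let $P'\la P$ be the complement of the zero section in the total space of $L^{-1}$. The local generator $1/f$ of $L$ gives a fiber coordinate $u$, and $\varphi=uf$ is a global function on $P'$. The ideals $J_c$ for $\varphi$ are the pullbacks of those for $f$.

The filtered module $\bigoplus_{0<c<1}\Gr^c_V\mathcal{B}_\varphi$ underlies the non-unipotent part of the nearby cycles of $\varphi$. This is a mixed Hodge module supported over $C$. Its weight graded pieces are polarizable and decompose by strict support~\cite{Sai88}. The group $\CC^\ast$ acts on $P'$ and multiplies $\varphi$ by constants. So the weight filtration and the decomposition induce $\CC^\ast$-invariant filtrations on the pullbacks of the sheaves $J_c/J_{>c}$, and these descend to $P$.

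We get a finite filtration of $\sheaf_P/J_1$. Each quotient $G$ pulls back to $F_1$ of the $c$-part, for some $c$, of a polarizable Hodge module $\mathcal{P}$ with $F_0\mathcal{P}=0$. The strict support of $\mathcal{P}$ is the preimage of a point or of an irreducible curve $\Gamma$. In the first case $G$ has finite length.

\textbf{Step 3.} Consider the second case, with $G\neq 0$. Let $\Gamma'=\widetilde{\Gamma}\times_PP'$. Then $\mathcal{P}$ corresponds to a polarizable variation of Hodge structure on the complement of finitely many fibers of $\Gamma'\la\widetilde{\Gamma}$. Take the smallest nonzero step of its Hodge filtration, and extend it inside the Deligne extension whose residues have eigenvalues in $(-1,0]$. By~\cite{Sai91}, $\omega_{P'}\otimes F_1\mathcal{P}$ is the direct image of the tensor product of this bundle with $\omega_{\Gamma'}$. Taking the $c$-part and descending, with $du/u$ as the invariant form on the fibers, we obtain
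\[
G\otimes\omega_P\cong\nu_\ast(\omega_{\widetilde{\Gamma}}\otimes\mathcal{E}).
\]
Here $\mathcal{E}$ is a vector bundle whose pullback to $\Gamma'$ is the $c$-part of the extended Hodge bundle.

For $a\in\sheaf_P$ we compute
\[
u\partial_u(a\,\partial_t^j\delta)=-(\partial_tt+j)(a\,\partial_t^j\delta).
\]
On the weight graded pieces of $\Gr^c_V$ the operator $\partial_tt$ acts as $c$. Hence the monodromy of the $c$-part along the fibers of $\Gamma'$ is the scalar $e^{2\pi ic}$. Moreover, for every local section $e$ of $\mathcal{E}$, the section $u^{1+c}e$ is horizontal along the fibers.

Choose $m>0$ such that $mc$ is an integer for all the values of $c$ which occur. Choose a finite map of smooth curves $\rho\colon B\la\widetilde{\Gamma}$ of degree $m$ which is \'etale over the points where the variation is singular. Then $\rho^\ast\nu^\ast L_\Gamma\cong A^m$ for a line bundle $A$. Pull the variation back to the $\CC^\ast$-bundle of $A^{-1}$ by $u=v^m$, where $v$ is a local generator of $A$. It now has trivial monodromy along the fibers. So it is constant on them and descends to an open subset of $B$. The sections $v^{m(1+c)}e$ show that the $c$-part of its extended Hodge bundle is $\rho^\ast\mathcal{E}\otimes A^{m(1+c)}$.

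This bundle is nef. For unipotent local monodromy this is the Fujita--Zucker--Kawamata semipositivity theorem; see~\cite{FFS}. In general we make the monodromy unipotent by a finite cover. The pullback of our bundle then contains the new canonical extension as a subsheaf of the same rank, and so it is nef too.

Finally $\omega_X=(\omega_P\otimes L)|_X$. Hence $G\otimes L$ has the form stated in (2), with $\mathcal{N}=\mathcal{E}\otimes\nu^\ast L_\Gamma^2$. The slope bound follows since $2-(1+c)=1-c$.
\end{proof}

\begin{proposition}\label{curves}
Suppose that $\deg L_\ell\geq 0$ for every line $\ell\subset C$. Then $\Ext^2(\Omega_X,\sheaf_X)=0$. Moreover, the image of $\Ext^1(\Omega_X,\sheaf_X)$ generates $T^1(X)$ at every point of $C\cap Z(X)$.
\end{proposition}
\begin{proof}
\textbf{Step 1.} We show that $\deg L_\Gamma\geq 0$ for every irreducible curve $\Gamma$ in the support of $\mathcal{Q}$. Let $\mathcal{G}_i$ be the first quotient of the filtration whose support is $\Gamma$. At the generic point of $\Gamma$ we have $\mathcal{Q}_i=\mathcal{Q}$, and this module is cyclic. So $\mathcal{G}_i$ has rank one, and the surjection $\mathcal{Q}\la L_\Gamma$ induces an injection
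\begin{equation}\label{first}
\mathcal{G}_i\la L_\Gamma.
\end{equation}
Let $g$ be the genus of $\widetilde{\Gamma}$. Comparing degrees on $\widetilde{\Gamma}$ we get
\[
2g-2+(1-c)\deg L_\Gamma-K_X\cdot\Gamma\leq\deg L_\Gamma.
\]
If $\Gamma$ is not a line, then $-K_X\cdot\Gamma\geq 2$ and hence $c\deg L_\Gamma\geq 0$. For lines the inequality $\deg L_\Gamma\geq 0$ is our assumption.

\textbf{Step 2.} By Step 1 all the bundles $\mathcal{N}$ are nef. By Serre duality on $\widetilde{\Gamma}$ we get $H^1(\mathcal{G}_i)=0$, and therefore $H^1(\mathcal{Q}_i)=0$, for all $i$.

At a point $p\in Z(X)-C$, the module $\mathcal{H}^2(\mathcal{K})_p$ is dual to $\mathcal{H}^1(\mathcal{C}_X)_p$, which vanishes by Lemma~\ref{cone}. So $H^2(X,\mathcal{K})=H^1(\mathcal{Q})=0$. By (2.4.c) and duality, $\Ext^2(\DB_X,\sheaf_X)=0$. The triangle defining $\mathcal{K}$ now shows that $\Ext^2(\Omega_X,\sheaf_X)=0$ and that
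\[
\Ext^1(\Omega_X,\sheaf_X)\la H^0(\mathcal{Q})
\]
is surjective.

\textbf{Step 3.} Since $T^1(X)$ is locally cyclic along $C$, it remains to show that $\mathcal{Q}$ is generated by global sections at every point $p$ of its support. Let $i=i(p)$ be the largest index such that $\mathcal{Q}_i=\mathcal{Q}$ at $p$. We use induction on $i(p)$.

The stalk of $\mathcal{G}_i$ at $p$ is a nonzero quotient of the cyclic module $\mathcal{Q}_p$. Global sections of $\mathcal{G}_i$ lift to $\mathcal{Q}_i$ by Step 2. So we are done if they generate $\mathcal{G}_i$ at $p$. This is clear when $\mathcal{G}_i$ has finite length.

Otherwise $\mathcal{G}_i$ is the first quotient supported on some curve $\Gamma$. It is the direct image of a line bundle on $\widetilde{\Gamma}$ of degree at least
\[
2g-2+(1-c)\deg L_\Gamma-K_X\cdot\Gamma.
\]
Since $\mathcal{G}_i$ is cyclic at $p$, the map $\nu$ is an isomorphism over $p$. If $\Gamma$ is not a line, or if $\deg L_\Gamma>0$, then the degree is at least $2g$ and the line bundle is free.

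There remains the case where $\Gamma$ is a line, $L_\Gamma\cong\sheaf_\Gamma$ and $\mathcal{G}_i\cong\sheaf_\Gamma(-1)$. Then~(\ref{first}) fails to be surjective at some point $q\in\Gamma$, and so $i(q)<i(p)$. By induction, a global section generates $\mathcal{Q}$ at $q$. Its image in the trivial bundle $L_\Gamma$ vanishes nowhere. Hence it generates $\mathcal{Q}$ at $p$ as well.
\end{proof}

\section{Criteria for smoothability.}

We pass from sections of $T^1$ to smoothings by showing that the total space of a complete family is smooth, as in the proof of~\cite[Theorem 12.5]{Tzi}.

\begin{lemma}\label{family}
Let $X$ be an lci Fano variety with $\Ext^2(\Omega_X,\sheaf_X)=0$. There is a flat projective family $\mathcal{X}\la S$ of lci Fano varieties over a smooth connected variety, with $X_0=X$, which has the following properties for all $s\in S$.
\begin{enumerate}
\item The Kodaira--Spencer map $T_sS\la\Ext^1(\Omega_{X_s},\sheaf_{X_s})$ is surjective.
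\item If the image of $\Ext^1(\Omega_{X_s},\sheaf_{X_s})$ generates $T^1(X_s)$ at $p$, then $\mathcal{X}$ is smooth at $p$.
\item If it generates $T^1(X_s)$ everywhere, then the general fiber is smooth.
\end{enumerate}
\end{lemma}
\begin{proof}
Embed $X$ in a projective space $\PP$ by a multiple of $-K_X$. The Euler sequence gives $H^1(T_\PP|_X)=0$. In the exact sequence
\[
H^0(N_{X/\PP})\la\Ext^1(\Omega_X,\sheaf_X)\la H^1(T_\PP|_X)\la H^1(N_{X/\PP})\la\Ext^2(\Omega_X,\sheaf_X)
\]
the first map is therefore surjective, and $H^1(N_{X/\PP})=0$. So the Hilbert scheme is smooth at $[X]$. Let $S$ be a small neighborhood of this point. The conditions of being lci and Fano are open, and (1) holds by semicontinuity.

For (2), embed the germ $(X_s,p)$ minimally, with codimension $e$. Then $\mathcal{X}$ is given by $e$ equations. Their derivatives at $p$ along $S$ give the Kodaira--Spencer map to $T^1(X_s)\otimes k(p)\cong\CC^e$. If it is surjective, the Jacobian has rank $e$.

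In the situation of (3), $\mathcal{X}$ is a smooth variety over a neighborhood of $s$, and generic smoothness applies.
\end{proof}

\begin{lemma}\label{degree}
Let $X$ satisfy $(\ast)$, and let $\ell\subset C$ be a line such that $X$ has type $A_\infty$ at its general point. Then $\deg L_\ell\geq-1$. Equality holds if and only if $X$ has type $A_\infty$ at every point of $\ell$.
\end{lemma}
\begin{proof}
Let $N$ be the normal bundle of $\ell$ in $P$. Adjunction gives
\[
1=-K_X\cdot\ell=2+\deg N-\deg L_\ell.
\]
The quadratic part of the equation of $X$ is a map $S^2N\la L_\ell$. Its determinant is a nonzero section of a line bundle of degree $4\deg L_\ell-2\deg N=2(\deg L_\ell+1)$. By the Morse lemma it vanishes exactly at the points where $X$ does not have type $A_\infty$.
\end{proof}

\begin{theorem}\label{main}
Let $X$ be a Fano fourfold with terminal hypersurface singularities and $|-K_X|$ free, or more generally let $X$ satisfy $(\ast)$. The following are equivalent.
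\begin{enumerate}
\item $\deg(T^1(X)\otimes\sheaf_\ell)\geq 0$ for every line $\ell\subset\Sing X$.
\item $X$ has a smoothing whose total space has at most isolated singularities.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (2). The Kodaira--Spencer class of the smoothing generates $T^1(X)$ wherever the total space is smooth. So it gives a nonzero section of each $L_\ell$, and (1) follows.

Assume (1). Suppose first that $(-K_X)^4\leq 2$. Since $X$ is neither $\PP^4$ nor a quadric, the anticanonical map is then a double cover of $\PP^4$. Moving the branch divisor in a general pencil gives (2). So we may assume that $(-K_X)^4\geq 3$.

By Proposition~\ref{curves}, $\Ext^2(\Omega_X,\sheaf_X)=0$ and the global deformations generate $T^1(X)$ along every curve in $Z(X)$. Since $H^2(\sheaf_X)=0$, the space $H^2(X,\CC)$ is spanned by Chern classes. By Proposition~\ref{sections} and Lemma~\ref{dual}, the global deformations generate $T^1(X)$ at all other points too, except possibly at points of type $A_\infty$ on lines in $\Sing X$. By (1) and Lemma~\ref{degree}, every such line contains a point which is not of type $A_\infty$. Generation is an open condition. So it holds outside a finite set, and it holds everywhere if the singularities of $X$ are isolated.

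Let $\mathcal{X}\la S$ be the family of Lemma~\ref{family}. Then $\Sing\mathcal{X}$ meets $X$ in a finite set. After shrinking $S$, it is finite over $S$. We may also assume that $|-K_{X_s}|$ is free for all $s$, because $H^1(X,-K_X)=0$. By generic smoothness, a general fiber $X_s$ has at most isolated singularities. The previous paragraph applies to $X_s$ and shows that its global deformations generate $T^1(X_s)$ everywhere. By Lemma~\ref{family} the general fiber of $\mathcal{X}\la S$ is smooth.

Take a small disc in $S$ through $0$ which has a general tangent direction and is not contained in the discriminant. The family over it is a smoothing. Its Kodaira--Spencer class generates $T^1(X)$ at the general point of each component of $C$. So its total space has at most isolated singularities.
\end{proof}

\begin{corollary}
If $X$ satisfies $(\ast)$ and $\Sing X$ contains no line, then $X$ is smoothable.
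\end{corollary}

\begin{corollary}\label{nodal}
Let $X$ satisfy $(\ast)$, and suppose that it has type $A_\infty$ at the general point of every line in $\Sing X$. Then $X$ is smoothable if and only if there is no line at all of whose points $X$ has type $A_\infty$.
\end{corollary}
\begin{proof}
If there is no such line, apply Lemma~\ref{degree} and Theorem~\ref{main}.

Let $\ell$ be such a line. Near $\ell$ we have $T^1(X)\cong\sheaf_\ell(-1)$. We use the argument of~\cite[Theorem 12.3]{Tzi} in a neighborhood of $\ell$. Consider a deformation of $X$ over a disc with coordinate $t$. Near any point of $\ell$ it is given by
\[
x_1^2+\cdots+x_4^2=h(z,t),\qquad h(z,0)=0.
\]
The order $a$ to which $t$ divides $h$ is constant along $\ell$. If the deformation is a smoothing, then $a$ is finite, and we write $h=t^ah_0$. Let $\mathcal{T}$ be the relative $T^1$ sheaf. Locally $\mathcal{T}/t^a\mathcal{T}\cong\CC\{z,t\}/(t^a)$, and so $t^{a-1}\mathcal{T}/t^a\mathcal{T}\cong T^1(X)$ near $\ell$. The Kodaira--Spencer class of the family is a global section of $\mathcal{T}$. Up to sign it is locally $\partial h/\partial t$, which equals $at^{a-1}h_0$ modulo $t^a$. This gives a nonzero section of $\sheaf_\ell(-1)$, which is impossible.
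\end{proof}

We now turn to higher dimensions. Here the singularities need not be hypersurface singularities, and the singular locus may have dimension up to $n-3$.

\begin{theorem}\label{higher}
Let $X$ be an lci Fano variety of dimension $n\geq 4$ which is $1$-Du Bois outside a finite set. Suppose that
\begin{enumerate}
\item $-K_X\sim rH$, where $H$ is a free Cartier divisor and $r\geq n-3$;
\item $\Sing X$ has no component $\Sigma$ of dimension $n-3$ with $H^{n-3}\cdot\Sigma=1$.
\end{enumerate}
Then $X$ is smoothable.
\end{theorem}
\begin{proof}
If $H^n\leq 2$, then $X$ is $\PP^n$, a quadric or a double cover of $\PP^n$, and all of these are smoothable. Suppose that $H^n\geq 3$. By Lemma~\ref{cone} and duality, $\Ext^2(\Omega_X,\sheaf_X)=0$. By Lemmas~\ref{dual} and~\ref{family}, it suffices to prove $(G_p)$ for $(X,\sheaf_X(rH))$ at each singular point $p$. Multiplying by a section of $\sheaf_X((r-n+3)H)$ which does not vanish at $p$, we see that it suffices to prove it for $(X,\sheaf_X((n-3)H))$.

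Cut $X$ successively by $n-4$ general members of $|H|$ through $p$. This linear system has finite base locus. By (2.6) and Bertini's theorem, each section is a normal lci variety which is $1$-Du Bois outside a finite set. The last one is a fourfold $W$ with $\dim\Sing W\leq 1$. By (2.4.a), $H^2(W,\CC)$ is spanned by Chern classes.

We check~(\ref{noline}). Suppose that $W$ has type $A_\infty$ at $p$ and that the singular curve $\Gamma$ through $p$ is a line. Then $\Gamma$ is a component of $\Sigma\cap W$, for some component $\Sigma$ of $\Sing X$ of dimension $n-3$. Away from the base locus, the total space of the family of all such intersections with $\Sigma$ is irreducible. So monodromy permutes the components of $\Sigma\cap W$ transitively, and they all pass through $p$. But $\Sing W$ has a single branch at $p$. Hence $\Gamma$ is the only component. The intersection is generically reduced, so $H^{n-3}\cdot\Sigma=1$, contradicting (2).

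By Proposition~\ref{sections}, $(W,H|_W)$ satisfies $(G_p)$. Now apply Corollary~\ref{induction} $n-4$ times.
\end{proof}

\section{Examples}

\textbf{1.} We construct a terminal Fano fourfold which satisfies $(\ast)$ and is not smoothable. It is a four dimensional analogue of the examples in~\cite{Pet}.

Let $\mathbb{F}$ be the $\PP^4$-bundle over $\PP^1$ with the following Cox coordinates and degrees.
\[
\begin{array}{ccccccc}
s_0&s_1&x_0&x_1&x_2&x_3&x_4\\ \hline
1&1&0&0&-1&0&-1\\
0&0&1&1&1&1&1
\end{array}
\]
Its nef cone is spanned by $(1,0)$ and $(0,1)$, and $-K_{\mathbb{F}}=(0,5)$. Let $X\subset\mathbb{F}$ be given by $x_1x_2+x_3x_4=0$. It has class $(-1,2)$, and so $-K_X$ is the restriction of the very ample class $(1,3)$. The singular locus of $X$ is the section $\ell=(x_1=\cdots=x_4=0)$, and $X$ has type $A_\infty$ at all of its points. In particular $X$ is terminal. Since $x_0$ does not vanish on $\ell$, we have $-K_X\cdot\ell=1$. By Corollary~\ref{nodal}, $X$ is not smoothable. This also shows that condition (2) cannot be dropped from Theorem~\ref{higher}.

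\textbf{2.} A line of nodes is not by itself an obstruction. Let $X\subset\PP^5$ be a general quintic which is singular along a line $\ell$. It has type $A_\infty$ at the general point of $\ell$, and $\deg L_\ell=5$. As in the proof of Lemma~\ref{degree}, the transversal quadratic form degenerates at $12$ points of $\ell$. Being a hypersurface, $X$ is smoothable, in agreement with Corollary~\ref{nodal}.

\begin{thebibliography}{MOPW}

\bibitem[dCM]{dCM} M. de Cataldo, L. Migliorini, \emph{The hard Lefschetz theorem and the topology of semismall maps}, Ann. Sci. \'Ecole Norm. Sup. 35 (2002).

\bibitem[DB]{DB} P. Du Bois, \emph{Complexe de de Rham filtr\'e d'une vari\'et\'e singuli\`ere}, Bull. Soc. Math. France 109 (1981).

\bibitem[Fr86]{Fr86} R. Friedman, \emph{Simultaneous resolution of threefold double points}, Math. Ann. 274 (1986).

\bibitem[FL]{FL} R. Friedman, R. Laza, \emph{Deformations of singular Fano and Calabi--Yau varieties}, arXiv:2203.04823.

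\bibitem[FFS]{FFS} O. Fujino, T. Fujisawa, M. Saito, \emph{Some remarks on the semipositivity theorems}, Publ. RIMS 50 (2014).

\bibitem[Fuj]{Fuj} T. Fujita, \emph{Semipositive line bundles}, J. Fac. Sci. Univ. Tokyo 30 (1983).

\bibitem[Im]{Im} Y. Imagi, \emph{Deformations of compact Calabi--Yau and Fano varieties with isolated singularities}, arXiv:2609.00758.

\bibitem[MOPW]{MOPW} M. Musta\c{t}\u{a}, S. Olano, M. Popa, J. Witaszek, \emph{The Du Bois complex of a hypersurface and the minimal exponent}, Duke Math. J. 172 (2023).

\bibitem[MP20]{MP20} M. Musta\c{t}\u{a}, M. Popa, \emph{Hodge ideals for $\QQ$-divisors, $V$-filtration, and minimal exponent}, Forum Math. Sigma 8 (2020).

\bibitem[MP22]{MP22} M. Musta\c{t}\u{a}, M. Popa, \emph{Hodge filtration on local cohomology, Du Bois complex, and local cohomological dimension}, Forum Math. Pi 10 (2022); section numbers refer to arXiv:2108.05192.

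\bibitem[Nam94]{Nam94} Y. Namikawa, \emph{On deformations of Calabi--Yau 3-folds with terminal singularities}, Topology 33 (1994).

\bibitem[Nam97]{Nam97} Y. Namikawa, \emph{Smoothing Fano 3-folds}, J. Algebraic Geom. 6 (1997).

\bibitem[NS]{NS} Y. Namikawa, J. Steenbrink, \emph{Global smoothing of Calabi--Yau threefolds}, Invent. Math. 122 (1995).

\bibitem[PS]{PS} C. Peters, J. Steenbrink, \emph{Mixed Hodge structures}, Springer, 2008.

\bibitem[Pet]{Pet} A. Petracci, \emph{Some examples of non-smoothable Gorenstein Fano toric threefolds}, Math. Z. 295 (2020).

\bibitem[PoSh]{PoSh} M. Popa, W. Shen, \emph{Du Bois complexes of cones over singular varieties, local cohomological dimension, and K-groups}, arXiv:2406.03593.

\bibitem[Sai88]{Sai88} M. Saito, \emph{Modules de Hodge polarisables}, Publ. RIMS 24 (1988).

\bibitem[Sai91]{Sai91} M. Saito, \emph{On Koll\'ar's conjecture}, Proc. Sympos. Pure Math. 52, Part 2 (1991).

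\bibitem[Sai93]{Sai93} M. Saito, \emph{On $b$-function, spectrum and rational singularity}, Math. Ann. 295 (1993).

\bibitem[SY]{SY} C. Schnell, R. Yang, \emph{Higher multiplier ideals}, arXiv:2309.16763.

\bibitem[SVV]{SVV} W. Shen, S. Venkatesh, A. D. Vo, \emph{On $k$-Du Bois and $k$-rational singularities}, arXiv:2306.03977.

\bibitem[Ten]{Ten} A. Tenie, \emph{Global smoothing of singular Fano and Calabi--Yau varieties}, arXiv:2602.07615.

\bibitem[Tzi]{Tzi} N. Tziolas, \emph{Smoothings of schemes with non-isolated singularities}, Michigan Math. J. 59 (2010).

\end{thebibliography}

\end{document}
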